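\documentclass{article}

\usepackage{amsmath, amsthm, amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\def\1{\mathbf{1}}
\def\R{\mathbb{R}}
\def\LL{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{Relaxation to equilibrium for growth-fragmentation equations
  without asymptotics of the profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of the spectral gap theorem of Balagu\'e,
  Ca\~nizo and Gabriel, which bounds the quadratic entropy of the
  growth-fragmentation equation by its dissipation. The fine
  asymptotics of the principal eigenfunctions are replaced by one
  integration by parts, used twice. The proof also gives more: the
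  restriction on the fragmentation rate at small sizes disappears,
  asymptotically constant fragmentation rates are allowed, and no
  second-order expansion of the coefficients is required.
\end{abstract}

\noindent{\bf AMS Class. No.} 35B40, 45C05, 45K05, 92C37

\tableofcontents

\section{Introduction}

The growth-fragmentation equation describes the sizes in a population
of objects which grow and split \cite{P}. After rescaling, its
solutions approach a stationary profile, and their quadratic entropy
relative to this profile decreases in time \cite{MMP}. The approach is
exponentially fast if the entropy is bounded by a multiple of its
dissipation. C\'aceres, Ca\~nizo and Mischler \cite{CCM} proved such a
bound for constant and linear growth rates. Balagu\'e, Ca\~nizo and
Gabriel \cite[Theorem 1.11]{BCG} extended it to coefficients which are
asymptotic to powers at $0$ and at $+\infty$. Exponential convergence
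has since been obtained in other norms: in weighted $L^1$ spaces by
semigroup methods \cite{MS,BG2} and by Harris's theorem \cite{CGY},
and in $L^2(x\,dx)$ for self-similar fragmentation with a uniform
kernel and a superquadratic rate \cite{GS}. These works do not give
the entropy inequality, and we know of no proof of it at the
generality of \cite{BCG} other than the original one.

That proof first determines the behavior of both principal
eigenfunctions at both ends of the half-line
\cite[Theorems 1.7--1.10]{BCG}. This takes exponential moment bounds,
Laplace's method, several truncated eigenproblems, and sub- and
supersolutions which depend on the sign of the fragmentation exponent.
The results are then inserted in the chaining estimate of
\cite[Lemma 2.2]{CCM}. Our aim is to reach the inequality without any
of these steps. The asymptotic formulas of \cite{BCG}, which have
their own interest, are neither used nor reproved here.

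We keep the notation of \cite{BCG}. The rescaled equation is
\begin{equation}
  \label{eq:gf}
  \partial_t g_t + \partial_x(\tau g_t) + (\lambda + B)\, g_t = \LL_+ g_t,
  \qquad (\tau g_t)(0) = 0,
\end{equation}
for $t \geq 0$ and sizes $x > 0$. Here $\tau$ is the growth rate and
$B$ the total fragmentation rate. A particle of size $y$ produces
fragments of size $x$ at the rate $b(y,x) = B(y)\, y^{-1} p(x/y)$,
where $p$ is a measure on $[0,1]$. The gain operator and its dual are
therefore
\begin{equation*}
  \LL_+ g(x) := \int_0^1 (Bg)\Big(\frac xz\Big) \frac{p(dz)}{z},
  \qquad
  \LL_+^* w(y) := B(y) \int_0^1 w(zy)\, p(dz).
\end{equation*}
The number $\lambda$ and the \emph{profiles} $G, \phi \geq 0$ are
defined by the eigenproblem
\begin{align}
  \label{eq:G}
  (\tau G)' + (\lambda + B)\, G &= \LL_+ G,
  & (\tau G)(0) = 0, \quad \int_0^\infty G\,dx &= 1,
  \\
  \label{eq:phi}
  -\tau \phi' + (\lambda + B)\, \phi &= \LL_+^* \phi,
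  & \int_0^\infty G \phi \,dx &= 1.
\end{align}

The hypotheses and results are stated below. Sections \ref{sec:G} and
\ref{sec:phi} contain the bounds we need on $G$ and $\phi$, and
Section \ref{sec:entropy} deduces the entropy inequality from them.

\subsection{Assumptions on the coefficients}

The following two hypotheses are in force throughout.

\begin{hyp}[Fragment distribution]
  \label{hyp:p}
  The measure $p$ is finite and $\int_0^1 z\,p(dz) = 1$. There are
  $\underline p, \overline p > 0$ and $\epsilon \in (0,1/2)$ such
  that, as measures,
  \begin{equation*}
    p \geq \underline p\,dz \ \text{ on } [0,1],
    \qquad
    p \leq \overline p\,dz \ \text{ on } [0,\epsilon] \cup [1-\epsilon,1].
  \end{equation*}
\end{hyp}

In particular $p$ has no atom at $0$ or $1$, and the moments
$\pi_k := \int_0^1 z^k p(dz)$ tend to $0$ as $k \to +\infty$.

\begin{hyp}[Growth and fragmentation rates]
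  \label{hyp:rates}
  The functions $\tau$ and $B$ are positive on $(0,+\infty)$, with
  $\tau$ continuous and $B$ locally integrable. For some positive
  constants $B_0, B_\infty, \tau_0, \tau_\infty$,
  \begin{align*}
    B(x) &\sim B_0\, x^{\gamma_0}, & \tau(x) &\sim \tau_0\, x^{\alpha_0}
    && \text{as } x \to 0,
    \\
    B(x) &\sim B_\infty\, x^{\gamma}, & \tau(x) &\sim \tau_\infty\, x^{\alpha}
    && \text{as } x \to +\infty,
  \end{align*}
  where $\gamma_0 - \alpha_0 + 1 > 0$, $\gamma - \alpha + 1 > 0$ and
  $\alpha_0 < 2$.
\end{hyp}

\begin{rem}
  \label{rem:hyp}
  Both hypotheses follow from Hypotheses 1.1--1.3 and 1.6 of
  \cite{BCG}. The last of these asks that $p \geq \underline p$, and
  that near each endpoint $p$ be a function with a finite positive
  limit, which gives our upper bound. As in \cite{BCG}, the measure
  $p$ may be singular away from the endpoints. For example, one may
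  take $p = 2\,dz$ or $p = dz + \delta_{1/2}$, with
  $\tau(x) = x^\alpha$ and $B(x) = x^\gamma$ for any $\alpha < 2$ and
  $\gamma > \alpha - 1$.
\end{rem}

Our starting point is the same as that of \cite{BCG}: the existence
theorem of Doumic and Gabriel.

\begin{thm}[{\cite[Theorem 1 and Lemma 1]{DG}}]
  \label{thm:DG}
  Problem \eqref{eq:G}--\eqref{eq:phi} has a unique solution, and
  $\lambda > 0$. The functions $\tau G$ and $\phi$ are positive and
  locally absolutely continuous on $(0,+\infty)$, and
  \begin{equation}
    \label{eq:DG}
    \sup_{x>0} x^k \tau(x) G(x) < \infty \ \text{ for all } k \geq -1,
    \qquad
    \sup_{x>0} \frac{\phi(x)}{1+x^q} < \infty \ \text{ for some } q > 0.
  \end{equation}
\end{thm}

This is written in \cite{DG} for $\pi_0 = 2$, and noted there to hold
for any $\pi_0 > 1$. Its structural conditions are met because
$\pi_2 < 1$, the functions $x/\tau$ and $B/\tau$ are integrable at
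$0$, $xB/\tau \to +\infty$ at infinity, and $p([0,z]) \leq Cz$. The
last bound gives the range $k \geq -1$.

\subsection{Summary of main results}

\paragraph{Estimates on the profiles.}

We need three one-sided bounds. The first two are proved in Section
\ref{sec:G} and the third in Section \ref{sec:phi}.

\begin{prp}
  \label{prp:gain}
  As $x \to +\infty$ we have $\LL_+ G(x) = o\big(B(x) G(x)\big)$.
\end{prp}

\begin{prp}
  \label{prp:bounded}
  The function $G$ is bounded on $(0,+\infty)$, and so is
  $\LL_+(G \1_{(R,\infty)})$ for every large enough $R$.
\end{prp}

\begin{prp}
  \label{prp:loss}
  There is $c > 0$ such that
  $\LL_+^* \phi(x) \geq c\,(\lambda + B(x))\, \phi(x)$ for all large
  $x$.
\end{prp}

\paragraph{Spectral gap.}

With $u := g/G$, the entropy and its dissipation are
\begin{equation*}
  H[g|G] := \int_0^\infty \phi\, G\, (u-1)^2\,dx,
  \qquad
  D[g|G] := \iint \big(u(x) - u(y)\big)^2\, Q(dx,dy).
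\end{equation*}
Here $Q$ is the measure $\phi(x) G(y) b(y,x)\,dx\,dy$ on
$\{0 < x < y\}$, that is,
\begin{equation*}
  \iint F\,dQ := \int_0^\infty B(y) G(y)
  \int_0^1 \phi(zy)\, F(zy,y)\, p(dz)\,dy.
\end{equation*}
As in \cite{BCG}, the link with the evolution problem is the general
relative entropy principle \cite{MMP}: along solutions of
\eqref{eq:gf},
\begin{equation}
  \label{eq:gre}
  \frac{d}{dt} \int_0^\infty \phi\, g_t\,dx = 0,
  \qquad
  \frac{d}{dt} H[g_t|G] = -D[g_t|G].
\end{equation}

\begin{thm}
  \label{thm:main}
  Under Hypotheses \ref{hyp:p} and \ref{hyp:rates} there is $C > 0$
  such that
  \begin{equation}
    \label{eq:main}
    H[g|G] \leq C\, D[g|G]
  \end{equation}
  for all $g \in L^1(\phi\,dx)$ with $\int \phi g = 1$. Hence any
  solution of \eqref{eq:gf} with $\int \phi g_0 = 1$ satisfies
  \begin{equation*}
    H[g_t|G] \leq e^{-t/C}\, H[g_0|G] \qquad (t \geq 0).
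  \end{equation*}
\end{thm}

By Remark \ref{rem:hyp} this contains \cite[Theorem 1.11]{BCG}. That
theorem assumes in addition that $\gamma \neq 0$, that $\tau$ is
$\mathcal{C}^1$ and the coefficients have second-order expansions,
that $\gamma_0 \leq 2 - \alpha_0$ if $\alpha_0 < 1$, and that
$\gamma_0 \leq 1 + \lambda/\tau_0$ if $\alpha_0 = 1$. Whether the
bound on $\gamma_0$ can be dropped is left open in \cite{BCG}.

To see why the three propositions suffice, think of $Q$ as a flow of
jumps from $y$ down to $x$. Its marginals $G\,\LL_+^*\phi$ and
$\phi\,\LL_+G$ count the jumps which leave a given size and those
which arrive at it. At large sizes the first dominates the second, by
Propositions \ref{prp:gain} and \ref{prp:loss}. This reduces
\eqref{eq:main} to an estimate on a bounded interval $(0,R)$. All
sizes in $(0,R)$ are reached in one jump from any size above $R$, so
no lower bound on $B$ near $0$ is needed.

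The scheme of a local inequality combined with a drift condition at
infinity is classical; see \cite{BBCG} for diffusions and \cite{CW}
for nonlocal forms. Comparing two values of $u$ through a third size
is the idea behind \cite{CCM}. Power test functions and the
monotonicity of $\phi e^{-\Lambda}$, with $\Lambda$ as below, are used
in \cite{DG,BCG}, and the two eigenvalue equations are paired on a
part of the half-line in \cite{BG1}. What we add is that the two
marginals of $Q$ can be compared directly, without knowing the size of
$G$ or $\phi$. Theorem \ref{thm:DG} is the only outside result used in
the proof of \eqref{eq:main}.

\section{Estimates of the profile $G$}
\label{sec:G}

The letter $C$ denotes constants which may change from line to line.
Set $a := \lambda + B$ and $\Lambda(x) := \int_1^x a/\tau$. By
Hypothesis \ref{hyp:rates} there is $\zeta > 0$ such that, as
$x \to +\infty$,
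\begin{equation}
  \label{eq:Lambda}
  \Lambda'(x) = \frac{a(x)}{\tau(x)} \sim \zeta\, x^{\kappa-1},
  \qquad \kappa := \max\{\gamma,0\} - \alpha + 1 > 0.
\end{equation}

\subsection{Estimates of $G$ as $x \to +\infty$}

Let $w$ be either $\phi$ or a power $y^k$ with $k \geq 0$. Multiply
\eqref{eq:G} by $w$ and integrate over $(x,+\infty)$. Integrating the
first term by parts and applying Fubini's theorem to the last one
gives
\begin{equation}
  \label{eq:balance}
  (\tau G w)(x) = \int_x^\infty G(y)
  \bigg[ (a w - \tau w')(y)
  - B(y) \int_{(x/y,1]} w(zy)\, p(dz) \bigg] dy.
\end{equation}
The integrals converge and there is no boundary term at infinity.
Indeed, by \eqref{eq:DG} and \eqref{eq:phi}, $G$ decays faster than
any power, while $w$ and $\tau w'$ grow at most like powers.

\begin{lem}
  \label{lem:decay}
  Let $0 < \theta < 1$, and let $f$ be a positive function with
  $f(x) \sim f_\infty x^r$ at infinity, where $f_\infty > 0$ and
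  $r \in \R$. There are $C, x_0 > 0$ such that
  \begin{equation*}
    (fG)(y) \leq C\, e^{-\theta(\Lambda(y) - \Lambda(x))}\, (fG)(x)
    \qquad (y \geq x \geq x_0).
  \end{equation*}
\end{lem}

\begin{proof}
  Fix $k \geq \max\{0, r - \alpha\}$ with $\pi_k < 1 - \theta$, and
  take $w(y) = y^k$ in \eqref{eq:balance}. The bracket is at most
  $y^k a(y)$, and since $B \leq a$ it is at least
  \begin{equation*}
    y^k a(y) \Big( 1 - \frac{k}{y \Lambda'(y)} - \pi_k \Big).
  \end{equation*}
  By \eqref{eq:Lambda} this exceeds $\theta y^k a(y)$ for large $y$.
  With $N(x) := \int_x^\infty y^k a\, G\,dy$ we thus have, for large
  $x$,
  \begin{equation*}
    \theta N(x) \leq x^k (\tau G)(x) \leq N(x).
  \end{equation*}
  Hence $N' = -\Lambda' x^k \tau G \leq -\theta \Lambda' N$, and for
  $y \geq x$
  \begin{equation*}
    y^k (\tau G)(y) \leq N(y)
    \leq e^{-\theta(\Lambda(y) - \Lambda(x))} N(x)
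    \leq \theta^{-1} e^{-\theta(\Lambda(y) - \Lambda(x))}\, x^k (\tau G)(x).
  \end{equation*}
  The function $h := f/(x^k \tau)$ is asymptotic to a multiple of a
  nonpositive power, so $h(y) \leq 2h(x)$ for $y \geq x$ and $x$
  large. Multiplying the two inequalities gives the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prp:gain}}]
  Lemma \ref{lem:decay} with $f(x) = xB(x)$ and $\theta = 1/2$ gives,
  for large $x$,
  \begin{equation*}
    \frac{\LL_+ G(x)}{B(x) G(x)}
    = \int_0^1 \frac{(fG)(x/z)}{(fG)(x)}\, p(dz)
    \leq C \int_0^1 e^{-(\Lambda(x/z) - \Lambda(x))/2}\, p(dz).
  \end{equation*}
  The last integrand is at most $1$, and by \eqref{eq:Lambda} it tends
  to $0$ for each $z \in (0,1)$. Since $p$ has no atom at $0$ or $1$,
  dominated convergence gives the result.
\end{proof}

\subsection{Estimates of $G$ as $x \to 0$}

\begin{proof}[{\bf Proof of Proposition \ref{prp:bounded}}]
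  Splitting the integral which defines $\LL_+$ at $z = \epsilon$, we
  have for any $g \geq 0$
  \begin{equation}
    \label{eq:split}
    \LL_+ g(x) \leq \overline p \int_0^\infty (Bg)(y)\, \frac{dy}{y}
    + \frac{\pi_0}{\epsilon} \sup_{[x,\,x/\epsilon]} Bg.
  \end{equation}
  By \eqref{eq:DG}, $BG$ decays faster than any power at infinity, and
  $\tau G \leq Cx$. The latter gives
  $BG \leq C x^{\gamma_0 - \alpha_0 + 1}$ near $0$, with a positive
  exponent, so $\int_0^\infty BG\,dy/y < \infty$. Now \eqref{eq:split}
  shows that $\LL_+(G\1_{(R,\infty)})$ is bounded when $R$ is large,
  and that $\LL_+ G \leq M$ on $(0,\delta)$ for some $M, \delta > 0$.

  As $G$ is continuous and vanishes at infinity, it remains to bound
  it near $0$. If $\alpha_0 \leq 1$ this follows from
  $\tau G \leq Cx$. If $\alpha_0 > 1$, fix $x < \delta$ and let $x_1$
  maximize $\tau G$ on $(0,x]$; such a point exists because $\tau G$
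  is continuous and tends to $0$ at $0$. Then $\lambda G(x_1) \leq M$.
  Otherwise $(\tau G)' \leq M - \lambda G < 0$ almost everywhere near
  $x_1$, and $\tau G$ would be larger just to the left of $x_1$.
  Therefore
  \begin{equation*}
    \tau(x) G(x) \leq \tau(x_1) G(x_1)
    \leq \frac{M}{\lambda}\, \tau(x_1) \leq C \tau(x),
  \end{equation*}
  since $x_1 \leq x$ and $\tau$ is comparable on $(0,\delta)$ to an
  increasing power.
\end{proof}

\section{Estimate of the dual eigenfunction $\phi$}
\label{sec:phi}

\begin{proof}[{\bf Proof of Proposition \ref{prp:loss}}]
  Write $J(x) := \int_0^1 \phi(zx)\,p(dz)$, so that
  $a\phi - \tau\phi' = \LL_+^*\phi = BJ$. With $w = \phi$, identity
  \eqref{eq:balance} becomes
  \begin{equation}
    \label{eq:flux}
    (\tau G \phi)(x)
    = \int_x^\infty (BG)(y) \int_{(0,x/y]} \phi(zy)\, p(dz)\,dy.
  \end{equation}
  We bound the inner integral in terms of $J(x)$. The values
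  $z \notin (\epsilon, 1-\epsilon)$ contribute at most
  \begin{equation*}
    \overline p \int_0^{x/y} \phi(zy)\,dz
    = \overline p\, \frac xy \int_0^1 \phi(sx)\,ds
    \leq (\overline p / \underline p)\, J(x).
  \end{equation*}
  For the other values, fix $\rho$ and $\theta$ with
  $(1-\epsilon)^\kappa < \rho < \theta < 1$. By \eqref{eq:Lambda},
  $z \Lambda'(zs)/\Lambda'(s) \to z^\kappa$ as $s \to +\infty$,
  uniformly in $z \in (\epsilon, 1-\epsilon)$. So
  $z\Lambda'(zs) \leq \rho \Lambda'(s)$ for these $z$ and all large
  $s$. Moreover $\phi e^{-\Lambda}$ is nonincreasing, because
  $\tau \phi' \leq a \phi$. Hence, for $x$ large and $y \geq x$,
  \begin{equation*}
    \phi(zy) \leq e^{\Lambda(zy) - \Lambda(zx)}\, \phi(zx)
    \leq e^{\rho(\Lambda(y) - \Lambda(x))}\, \phi(zx)
    \qquad (\epsilon < z < 1-\epsilon).
  \end{equation*}
  The inner integral in \eqref{eq:flux} is thus at most
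  $C e^{\rho(\Lambda(y) - \Lambda(x))} J(x)$. Lemma \ref{lem:decay}
  with $f = B/\Lambda' = B\tau/a$ now gives
  \begin{equation*}
    (\tau G \phi)(x) \leq C J(x)\, \frac{(B \tau G)(x)}{a(x)}
    \int_x^\infty \Lambda'(y)\,
    e^{-(\theta - \rho)(\Lambda(y) - \Lambda(x))}\,dy.
  \end{equation*}
  The last integral equals $1/(\theta - \rho)$. Dividing by
  $(\tau G)(x) > 0$, we obtain $a \phi \leq C B J = C \LL_+^* \phi$
  for large $x$.
\end{proof}

\section{Entropy dissipation inequality}
\label{sec:entropy}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
  By Propositions \ref{prp:gain}--\ref{prp:loss} we can fix
  $c, R, K > 0$ such that
  \begin{align}
    \label{eq:large}
    \LL_+^* \phi &\geq c\, a \phi,
    & \LL_+ G &\leq \frac c4\, a G
    && \text{on } (R,+\infty),
    \\
    \label{eq:small}
    G &\leq K,
    & \LL_+(G \1_{(R,\infty)}) &\leq K
    && \text{on } (0,R].
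  \end{align}
  Write $D := D[g|G]$, which we may suppose finite.

  \medskip
  \noindent{\bf Step 1: sizes below $R$.}
  Keeping only the pairs $x < R < y$ and using
  $p \geq \underline p\,dz$,
  \begin{equation*}
    D \geq \int_R^\infty \underline p\, \frac{B(y) G(y)}{y}
    \int_0^R \phi(x) \big(u(x) - u(y)\big)^2\,dx\,dy.
  \end{equation*}
  Let $\beta := \underline p \int_R^\infty BG\,dy/y \in (0,+\infty)$.
  The inner integral is at most $D/\beta$ for some $y_0 > R$. With
  $m := u(y_0)$ this reads
  \begin{equation}
    \label{eq:local}
    \int_0^R \phi\, (u-m)^2\,dx \leq \frac{D}{\beta}.
  \end{equation}

  \medskip
  \noindent{\bf Step 2: sizes above $R$.}
  For $n \geq 1$ set $v := \min\{|u-m|, n\}$ and
  $I := \int_R^\infty a\, G \phi\, v^2\,dx$, which is finite by
  \eqref{eq:DG}. Since $|v(x) - v(y)| \leq |u(x) - u(y)|$,
  \begin{equation*}
    v(y)^2 \leq 2\big(u(x) - u(y)\big)^2 + 2 v(x)^2.
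  \end{equation*}
  Integrating this against $Q$ over $\{y > R\}$ gives
  \begin{equation*}
    \int_R^\infty v^2\, G\, \LL_+^* \phi\,dy
    \leq 2D + 2 \int_0^\infty v^2\, \phi\, \LL_+(G \1_{(R,\infty)})\,dx.
  \end{equation*}
  We split the last integral at $R$. By \eqref{eq:large},
  \eqref{eq:small} and \eqref{eq:local},
  \begin{equation*}
    c\, I \leq 2D + \frac{2K}{\beta}\, D + \frac c2\, I.
  \end{equation*}
  Absorbing the last term and letting $n \to \infty$, we get
  \begin{equation}
    \label{eq:tail}
    \int_R^\infty a\, G \phi\, (u-m)^2\,dx
    \leq \frac4c \Big( 1 + \frac K\beta \Big) D.
  \end{equation}

  \medskip
  \noindent{\bf Step 3: conclusion.}
  The function $u$ has mean $1$ for the probability measure
  $G\phi\,dx$, so $H[g|G] \leq \int_0^\infty G\phi\,(u-m)^2\,dx$. On
  $(0,R)$ we use $G \leq K$ and \eqref{eq:local}, and on $(R,+\infty)$
  we use $a \geq \lambda$ and \eqref{eq:tail}. This yields
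  \begin{equation*}
    H[g|G] \leq \bigg[ \frac K\beta
    + \frac{4}{c\lambda} \Big( 1 + \frac K\beta \Big) \bigg] D,
  \end{equation*}
  which is \eqref{eq:main}. The exponential decay follows from
  \eqref{eq:gre} and Gr\"onwall's lemma.
\end{proof}

\end{document}
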